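# A short proof of the degree-sequence bound for the hard-core model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Sandhu, Seo and Tan proved that a hard-core independent set in a graph of maximum degree $\Delta$ has expected size at least $\sum_u \lambda_u/(1+(d_u+1)\lambda_u)$, provided that every fugacity satisfies $\lambda_u<1/\Delta$. We prove this in a few lines from the union bound and the inequality $2ab\le a^2+b^2$. The proof needs only the weaker, local hypothesis $(d_u-1)\lambda_u\le 1$. The same idea proves their theorem on locally sparse graphs, with better constants. We also show that the first bound can fail when all fugacities are at most $9/\Delta$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with neighbourhoods $N(u)$, degrees $d_u$ and maximum degree $\Delta$. Given fugacities $\lambda_u\ge 0$, the *hard-core model* selects an independent set $I$ with probability proportional to $\prod_{u\in I}\lambda_u$. The normalising constant is denoted by $Z_G$. We study the inequality

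$$
\mathbb E|I|\ \ge\ \sum_{u\in V}\frac{\lambda_u}{1+(d_u+1)\lambda_u}. \tag{1}
$$

### Previous results

Davies and Kang [2, Conjecture A] conjectured that (1) holds whenever all fugacities equal a common value $\lambda>0$. Letting $\lambda\to\infty$ would recover the Caro–Wei bound on the independence number. Davies, Sandhu and Tan [3] proved the conjecture for $\lambda\le 3/(\Delta+1)^2$.

The best previous result is the main theorem of Davies, Sandhu, Seo and Tan [1, Theorem 1]: inequality (1) holds if $\lambda_u<1/\Delta$ for all $u$. Their proof is the only one I know of. It passes to the dual of a linear program and defines a dual solution by inverting a matrix. It then uses two spectral radius estimates and two Neumann series to show that this solution exists, is nonnegative and has a large enough value.

The corresponding lower bound on $\log Z_G$ is known for all fugacities, by Sah, Sawhney, Stoner and Zhao [4] in the univariate case and by Lee and Seo [5] in general. That bound is an integrated form of (1), and it does not yield (1).

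### What is new

The main contribution is a short, self-contained proof of the following theorem.

**Theorem 1.** *If $(d_u-1)\lambda_u\le 1$ for every vertex $u$, then (1) holds.*

This contains [1, Theorem 1], and it restricts each fugacity only in terms of the degree of its own vertex. The entire proof is in Section 2. It uses no linear programming, matrices, series or induction.

The remaining sections are supplements, and the proof of Theorem 1 does not depend on them. Section 3 determines the equality cases. It also shows that the restriction on the fugacities cannot be removed, contrary to a suggestion in [1]. Section 4 uses the same idea to prove the second theorem of [1] in a larger range. The Davies–Kang conjecture for large equal fugacities is not settled here.

## 2. Proof of Theorem 1

By continuity we may assume that every $\lambda_u$ is positive. Put

$$
p_u=\frac{\lambda_u}{1+\lambda_u},\qquad
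f_u=\frac{p_u}{1+d_up_u},\qquad
x_u=\mathbb P(u\in I),\qquad
z_u=x_u-f_u .
$$

Then $f_u$ is the summand in (1), so we must show that $\sum_u z_u\ge0$. The hypothesis says that $d_up_u\le 1$.

The independent sets that avoid $N(u)$ come in pairs $J$, $J\cup\{u\}$, with weights in the ratio $1:\lambda_u$. Hence

$$
x_u=p_u\,\mathbb P\bigl(I\cap N(u)=\varnothing\bigr). \tag{2}
$$

The union bound now gives the standard local occupancy inequality (see [2]),

$$
1\ \le\ \frac{x_u}{p_u}+\sum_{v\in N(u)}x_v . \tag{3}
$$

Equation (2) and the hypothesis also give $x_u\le p_u\le 2f_u$, that is, $f_u-z_u\ge0$.

Multiply (3) by $f_u-z_u$, substitute $x=f+z$, and sum over $u$. Each edge $uv$ contributes $(f_u-z_u)(f_v+z_v)+(f_v-z_v)(f_u+z_u)=2f_uf_v-2z_uz_v$. Therefore

$$
\begin{aligned}
\sum_u (f_u-z_u)
&\le \sum_u\frac{f_u^2-z_u^2}{p_u}+\sum_{uv\in E}\bigl(2f_uf_v-2z_uz_v\bigr)\\
&\le \sum_u\Bigl(\frac1{p_u}+d_u\Bigr)f_u^2-\sum_u\Bigl(\frac1{p_u}-d_u\Bigr)z_u^2\\
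&\le \sum_u f_u .
\end{aligned}
$$

The second line uses $\pm2ab\le a^2+b^2$ on each edge. The third uses $1/p_u+d_u=1/f_u$ and $1/p_u\ge d_u$. Hence $\sum_u z_u\ge0$. $\qquad\blacksquare$

**Comparison with [1].** Both proofs take a nonnegative combination of the inequalities (3). In [1] the multipliers are chosen independently of the marginals $x_u$, by solving a linear system, and most of the work goes into controlling that solution. Here the multipliers $f_u-z_u=2f_u-x_u$ depend on the marginals. They are nonnegative because $x_u\le p_u$, and they make all terms that mix $f$ and $z$ cancel.

## 3. Equality and sharpness

Assume that all fugacities are positive. By (2), the slack in (3) is

$$
\sigma_u=\mathbb E\max\{|I\cap N(u)|-1,\,0\}.
$$

Keeping the terms discarded in Section 2 turns the proof into an identity:

$$
\mathbb E|I|-\sum_u f_u
=\sum_u(2f_u-x_u)\sigma_u
+\sum_{uv\in E}\Bigl[(f_u-f_v)^2+(z_u+z_v)^2\Bigr]
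+\sum_u\Bigl(\frac1{p_u}-d_u\Bigr)z_u^2 . \tag{4}
$$

**Corollary 2.** *Suppose that $\lambda_u>0$ and $(d_u-1)\lambda_u\le1$ for all $u$. Then*

$$
\mathbb E|I|\ \ge\ \sum_u f_u+\sum_{uv\in E}(f_u-f_v)^2 .
$$

*Equality holds in (1) if and only if every component of $G$ is a clique on which the fugacity is constant.*

*Proof.* Every term on the right of (4) is nonnegative, which gives the inequality.

Moreover $2f_u-x_u>0$ for all $u$. Indeed, $x_u<p_u$ if $u$ has a neighbour, and $x_u=f_u$ otherwise. So equality in (1) forces $\sigma_u=0$ for all $u$. Then every neighbourhood is a clique, and hence so is every component. Equality also forces $f_u=f_v$ on every edge, so the fugacity is constant on each component. Conversely, $x_u=f_u$ on a clique with constant fugacity. $\qquad\blacksquare$

The authors of [1] suggest that (1) should hold for all fugacity vectors. This is false. On the three-vertex path with fugacities $2,21,2$, in that order,

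$$
\mathbb E|I|=\frac{33}{30}<\frac25+\frac{21}{64}+\frac25=\sum_u f_u .
$$

In fact, a uniform bound on the fugacities cannot be relaxed beyond order $1/\Delta$.

**Proposition 3.** *For all sufficiently large $\Delta$, inequality (1) fails on the star $K_{1,\Delta}$ with fugacity $c=9/\Delta$ at the centre and $a=6/(5\Delta)$ at each leaf.*

*Proof.* The centre is occupied with probability $q=c/(c+(1+a)^\Delta)$, and $\mathbb E|I|=q+(1-q)\Delta a/(1+a)$. Thus

$$
\mathbb E|I|-\sum_u f_u
=\frac{\Delta a^2}{(1+a)(1+2a)}-q\Bigl(\frac{\Delta a}{1+a}-1\Bigr)-\frac{c}{1+(\Delta+1)c}.
$$

As $\Delta\to\infty$ we have $\Delta q\to9e^{-6/5}$. So $\Delta$ times the right side tends to

$$
\frac{36}{25}-\frac95e^{-6/5}-\frac9{10}=\frac95\Bigl(\frac3{10}-e^{-6/5}\Bigr).
$$

This is negative, since $e^{-6/5}=0.3011\ldots$. $\qquad\blacksquare$

## 4. Locally sparse graphs

In this section all fugacities equal $\lambda>0$, and $p=\lambda/(1+\lambda)$. Let $W$ be the inverse of $w\mapsto we^w$ on $[0,\infty)$.

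**Theorem 4.** *Let $b\ge0$. Suppose that, for every $u$, every nonempty subgraph of $G[N(u)]$ has average degree at most $b$. Put $s=(1+\lambda)^b\log(1+\lambda)$. If $s\Delta\le\sqrt e/2$, or if $\lambda\Delta\le1/2$, then*

$$
\mathbb E|I|\ \ge\ p\sum_{u\in V}e^{-W(sd_u)} . \tag{5}
$$

For $d_u>0$, the contribution of $u$ to (5) equals $pW(sd_u)/(sd_u)$. This is the quantity written $1/(\beta_u+d_u\gamma_u)$ in [1, Theorem 2]. That theorem proves (5) for $\lambda<c/\Delta$, with $c=0.109597$ when $b=0$ and $c=0.0896883/b$ when $b\ge1$. Theorem 4 gives $c=\sqrt e/2>0.824$ when $b=0$, and $c=1/2$ for every $b$. Davies [6] proved a related bound on $\log Z_G$ for all $\lambda$.

Step 1 below is the known local estimate from [7, 8], proved here for completeness. The weights $t_u$, and the use of the mean value theorem along edges, also appear in [1]. The new ingredient is again the multiplier that depends on the marginals.

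*Proof.* Replacing $b$ by $\min\{b,\Delta\}$ preserves the hypotheses and can only increase the right side of (5). So assume $b\le\Delta$. Then $\lambda\Delta\le1/2$ implies $s\Delta\le e^{b\lambda}\lambda\Delta\le\sqrt e/2$. In either case, therefore,

$$
w_u:=W(sd_u)\in[0,\tfrac12]\qquad\text{for all }u.
$$

**Step 1: the local estimate.** Put $y_u=(s/p)\,\mathbb P(u\in I)$. We claim that

$$
s\exp\Bigl(-\sum_{v\in N(u)}y_v\Bigr)\ \le\ y_u\ \le\ s. \tag{6}
$$

The upper bound follows from (2).

For the lower bound, first let $J$ be a hard-core independent set in a graph $F$ with $m$ vertices and average degree at most $b$. For every vertex set $S$ we have $Z_F\le(1+\lambda)^{|S|}Z_{F-S}$. Taking $S=N_F(v)$ and using (2) gives $\mathbb P(v\in J)\ge p(1+\lambda)^{-d_F(v)}$. Taking $S=V(F)$ gives $\log Z_F\le m\log(1+\lambda)$. By convexity,

$$
\mathbb E|J|\ \ge\ pm(1+\lambda)^{-b}\ \ge\ \frac ps\log Z_F .
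$$

This also holds trivially when $m=0$.

Now condition on $I\setminus N(u)$. Then $I\cap N(u)$ is a hard-core independent set in the graph $F$ induced by those vertices of $N(u)$ that have no neighbour in $I\setminus N(u)$. By (2) and Jensen's inequality,

$$
\frac{y_u}{s}=\mathbb E\frac1{Z_F}\ \ge\ \exp\bigl(-\mathbb E\log Z_F\bigr)\ \ge\ \exp\Bigl(-\frac sp\,\mathbb E|I\cap N(u)|\Bigr).
$$

This proves (6).

**Step 2: linearise.** Put

$$
a_u=se^{-w_u},\qquad t_u=\frac{a_u}{1+w_u},\qquad z_u=y_u-a_u .
$$

Then $d_ua_u=w_u$, and (5) is the statement $\sum_uz_u\ge0$. By (6) and $e^\xi\ge1+\xi$,

$$
y_u\ \ge\ a_u\Bigl(1+w_u-\sum_{v\in N(u)}y_v\Bigr),
\qquad\text{that is,}\qquad
z_u\ \ge\ a_u\sum_{v\in N(u)}(a_u-y_v).
$$

Adding $w_uz_u=a_ud_uz_u$ to both sides and dividing by $a_u$ gives

$$
\frac{z_u}{t_u}\ \ge\ \sum_{v\in N(u)}(y_u-y_v). \tag{7}
$$

Since $y_u\le s$ and $w_u\le1/2$, we also have

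$$
z_u\le(\sqrt e-1)a_u\le\tfrac23a_u\le t_u,
\qquad
d_ut_u=\frac{w_u}{1+w_u}\le\frac13 . \tag{8}
$$

**Step 3: multiply and sum.** For an edge $uv$, oriented arbitrarily, write

$$
\alpha=a_u-a_v,\qquad \tau=t_u-t_v,\qquad \zeta=z_u-z_v.
$$

By (8),

$$
\sum_u\frac{z_u^2}{t_u}\ \ge\ 3\sum_{uv\in E}(z_u^2+z_v^2)\ \ge\ \frac32\sum_{uv\in E}\zeta^2 .
$$

Multiply (7) by $t_u-z_u$, which is nonnegative by (8), and sum over $u$. This gives

$$
\begin{aligned}
\sum_u z_u
&\ge\sum_u\frac{z_u^2}{t_u}+\sum_{uv\in E}(\tau-\zeta)(\alpha+\zeta)\\
&\ge\sum_{uv\in E}\Bigl(\tfrac12\zeta^2+(\tau-\alpha)\zeta+\tau\alpha\Bigr)\\
&\ge\sum_{uv\in E}\Bigl(\tau\alpha-\tfrac12(\tau-\alpha)^2\Bigr),
\end{aligned}
$$

where the last line follows by completing the square in $\zeta$.

Finally, the functions $a(w)=se^{-w}$ and $t(w)=a(w)/(1+w)$ satisfy

$$
\frac{t'(w)}{a'(w)}=\frac1{1+w}+\frac1{(1+w)^2}\in[1,2]\qquad\text{for }0\le w\le\tfrac12 .
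$$

By Cauchy's mean value theorem, on each edge we have $\tau=r\alpha$ for some $r\in[1,2]$. That edge contributes $\bigl(r-\tfrac12(r-1)^2\bigr)\alpha^2\ge0$ to the last sum. Hence $\sum_uz_u\ge0$. $\qquad\blacksquare$
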